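# On Approximating Frequency Moments with Skewed Projections: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Li showed that the geometric mean of $k=G\frac{1}{\epsilon^2}\log\frac{2}{\delta}$ fully skewed stable random projections estimates the $\alpha$th frequency moment of a non-negative data stream within a factor $1\pm\epsilon$, with probability at least $1-\delta$. Here $0<\alpha\le 2$ and $\alpha\neq1$. As $\alpha=1\pm\Delta\to1$, the constant $G$ tends to $\epsilon^2/\log(1+\epsilon)$ at the rate $\sqrt\Delta$. We give a short, self-contained proof of this theorem, with the same estimator and constants. There are two simplifications.

1. **One pole determines the rate.** The normalized moment of order $\alpha t$ of a projection equals $1+\frac{\Delta}{1-t}$ up to a factor $e^{O(\Delta)}$, uniformly up to the pole at $t=1$. The rate then follows from the inequality of arithmetic and geometric means, on both sides of $\alpha=1$ at once. The remainder improves from $o(\sqrt\Delta)$ to $O(\Delta)$.
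2. **Convexity replaces the series computations.** The monotonicity of the normalizing constant and the convexity needed for the tail bounds are both instances of Hölder's inequality.

# 1 Introduction

A massive data stream must be summarized as it arrives, in little space. In the *Turnstile* model [11], each update $(i,I)$ adds an increment $I$ of either sign to coordinate $i$ of a signal $A\in\mathbb R^D$. We assume that $A$ is non-negative and non-zero when it is queried. The goal is to approximate

$$F=F_{(\alpha)}=\sum_{i=1}^D A[i]^\alpha .$$

The study of this problem began with [1]. Stable random projections were introduced for it in [4], and [5] analyzed a geometric mean estimator for them. Li [6] proposed *skewed* projections, which become more accurate as $\alpha\to1$. The companion paper [7] also gives expansions of the left tail constant. Later work [8, 9, 10] found more accurate estimators for $\alpha<1$. We reprove the main theorem of [6], which concerns the geometric mean estimator for all $\alpha\ne1$ in $(0,2]$. The only earlier analysis of it that we know is that of [6, 7].

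## 1.1 Skewed Stable Distributions

For $\alpha\neq1$, write $Z\sim S(\alpha,\beta,F)$ if

$$\mathrm E\,e^{\mathrm iuZ}=\exp\left(-F|u|^\alpha\left(1-\mathrm i\beta\,\mathrm{sgn}(u)\tan\frac{\pi\alpha}{2}\right)\right).$$

This function is integrable, so $Z$ has a density. Multiplying characteristic functions shows that $\sum_i A[i]\,r_i\sim S(\alpha,\beta,F_{(\alpha)})$ whenever the $r_i\sim S(\alpha,\beta,1)$ are independent and $A\ge0$.

## 1.2 Symmetric Stable Random Projections

The sketch consists of $k$ sums $x_j=\sum_iA[i]\,r_{ij}$ with i.i.d. stable coefficients. It is linear in $A$, so it can be maintained under updates. For $\beta=0$, the bound in [5] has $G=\frac{\pi^2}{6}(\alpha^2+2)+O(\epsilon)$. This stays away from zero at $\alpha=1$, although one counter computes $F_{(1)}$.

## 1.3 Skewed Stable Random Projections

From now on $\beta=1$, so $x_1,\dots,x_k$ are i.i.d. $S(\alpha,1,F)$. Put

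$$\Delta=|1-\alpha|,\qquad \kappa=1-\Delta,\qquad X_j=\left(\frac{\cos(\kappa\pi/2)}{F}\right)^{1/\alpha}x_j,\qquad Y_j=\alpha\log|X_j| .$$

Since $\tan(\pi\alpha/2)=\pm\tan(\kappa\pi/2)$, we have

$$\mathrm E\cos(uX_j)=\mathrm{Re}\,\exp\left(-e^{\mathrm i\kappa\pi/2}u^\alpha\right),\qquad u>0. \tag{1}$$

## 1.4 Summary of Results

### 1.4.1 The geometric mean estimator

Define the meromorphic function $M$, and for $k\ge2$ the estimator $\hat F$, by

$$M(t)=\frac{\Gamma(1-t)\cos(\kappa\pi t/2)}{\Gamma(1-\alpha t)\cos(\alpha\pi t/2)},\qquad \hat F=\frac{\cos(\kappa\pi/2)}{M(1/k)^k}\prod_{j=1}^k|x_j|^{\alpha/k}. \tag{2}$$

The reflection formula gives $M(t)=\cos\left(\frac{\kappa\pi t}{2}\right)\frac2\pi\Gamma(\alpha t)\Gamma(1-t)\sin\left(\frac{\pi\alpha t}{2}\right)$. Thus $\hat F$ is the estimator in [6, (7)].

**Theorem 1** (Li [6]). *Let $0<\alpha\le2$, $\alpha\ne1$, and $0<\epsilon,\delta<1$.*

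**(a)** *$\hat F$ is unbiased, and*

$$\mathrm{Var}(\hat F)=\frac{F^2}{k}\,\frac{\pi^2}{12}\left(\alpha^2+2-3\kappa^2\right)+O\left(\frac1{k^2}\right).$$

**(b)** *Let $k_0\ge2$ and $G=\max\{G_R,G_{L,k_0}\}$, with the constants defined in (5) and (6) below. Then $G$ is finite for all large $k_0$, and*

$$k\ge\max\left\{k_0,\ G\frac1{\epsilon^2}\log\frac2\delta\right\}\quad\Longrightarrow\quad\mathbf{Pr}\left(|\hat F-F|\ge\epsilon F\right)\le\delta .$$

**(c)** *Fix $\epsilon$ and take $k_0=2$. As $\Delta\to0$,*

$$G=\frac{\epsilon^2}{\log(1+\epsilon)-2\sqrt{\Delta\log(1+\epsilon)}+O(\Delta)}.$$

In [6], part (c) is derived for $G_R$, with remainder $o(\sqrt\Delta)$.

### 1.4.2 Comparison with the original proof

The proof in [6] defines the optimal Chernoff parameter by an equation in digamma and tangent functions. It locates the root through partial fraction series, and evaluates the bound at that root through infinite products. Further series and product computations establish monotonicity and convexity. Each of these three arguments splits into the cases $\alpha<1$ and $\alpha>1$.

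We approximate the whole function $M$ before optimizing, so the root never has to be located. No infinite series or product is manipulated, and no result of [5, 6, 7] is used.

Several ingredients are not ours. The estimator and the use of moment bounds for its tails come from [5, 6]. The rational factor in (3) below and the approximate optimizer $1-\sqrt{\Delta/\log(1+\epsilon)}$ both arise in the computations of [6, Appendix D]. Lemma 1 is classical ([14, Theorem 2.6.3]; see also Hardin's formula in [12, Property 1.2.17]). We prove it by the standard method of integrating the characteristic function [2]. Our contribution is the uniform estimate in Lemma 4 and the short argument built around it.

# 2 The Geometric Mean Estimator

Let $c(x)=\cos(\pi x/2)/(1-x)$. This function is entire and is positive on $(-1,3)$. Using $\Gamma(2-x)=(1-x)\Gamma(1-x)$, we rewrite (2) as

$$M(t)=\frac{1-\kappa t}{1-t}\cdot\frac{\Gamma(2-t)}{\Gamma(2-\alpha t)}\cdot\frac{c(\kappa t)}{c(\alpha t)}. \tag{3}$$

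In particular, $M$ has no pole in $(-1/\alpha,1)$. For $\alpha<1$, (2) reduces to $\Gamma(1-t)/\Gamma(1-\alpha t)$. For $\alpha=2$, it reduces to $4^t\,\Gamma(t+\frac12)/\sqrt\pi$. Hence $M$ has no pole in the interval

$$J=\begin{cases}(-\infty,1),&\alpha<1,\\ (-1/\alpha,1),&1<\alpha<2,\\ (-1/2,\infty),&\alpha=2.\end{cases}$$

We begin by identifying $M$ as a moment generating function.

**Lemma 1.** *For $t\in J$, $\ \mathrm E\,e^{tY_1}=\mathrm E|X_1|^{\alpha t}=M(t)$.*

**Proof:** See Appendix A. □

Put $\Lambda=\log M$ on $J$. Then $\Lambda(0)=0$, and $\Lambda$ is convex by Hölder's inequality. With $\bar Y=\frac1k\sum_jY_j$ and $\mu_k=k\Lambda(1/k)$, the estimator satisfies

$$\log(\hat F/F)=\bar Y-\mu_k. \tag{4}$$

The next lemma gives its moments. Let $\gamma_e$ be Euler's constant, and set

$$\mu=\gamma_e(1-\alpha),\qquad V=\frac{\pi^2}{12}\left(\alpha^2+2-3\kappa^2\right).$$

**Lemma 2.** *The sequence $\mu_k$, $k\ge2$, decreases to $\mu=\Lambda'(0)$. The estimator is unbiased, and for fixed $t$, as $k\to\infty$,*

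$$\mathrm E\,(\hat F/F)^t=\exp\left(\frac{V(t^2-t)}{2k}+O\left(\frac1{k^2}\right)\right).$$

*In particular, $\mathrm{Var}(\hat F)=VF^2/k+O(1/k^2)$.*

**Proof:** See Appendix B. □

For the tails, write $L=\log(1+\epsilon)$ and $L'=-\log(1-\epsilon)$, and define

$$\frac{\epsilon^2}{G_R}=\sup_{t\ge0,\ t\in J}\big[t(L+\mu)-\Lambda(t)\big], \tag{5}$$

$$\frac{\epsilon^2}{G_{L,k_0}}=\sup_{t\ge0,\ -t\in J}\big[t(L'-\mu_{k_0})-\Lambda(-t)\big]. \tag{6}$$

These constants agree with or improve those of [6]. The right constant [6, (12)] is the bracket in (5) at its stationary point, which is its maximum by concavity. The left constant [6, (14)] is the bracket in (6) at one particular point.

**Lemma 3.** *For $k\ge k_0\ge2$,*

$$\mathbf{Pr}\left(\hat F\ge(1+\epsilon)F\right)\le\exp\left(-k\frac{\epsilon^2}{G_R}\right),\qquad \epsilon>0,$$

$$\mathbf{Pr}\left(\hat F\le(1-\epsilon)F\right)\le\exp\left(-k\frac{\epsilon^2}{G_{L,k_0}}\right),\qquad 0<\epsilon<1.$$

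*Moreover, $G_R$ is finite, and $G_{L,k_0}$ is finite for all large $k_0$.*

**Proof:** See Appendix C. □

We now let $\alpha\to1$. The main observation is that only the first factor of (3) matters.

**Lemma 4.** *Fix $b\in(0,1)$. As $\Delta\to0$, uniformly for $-b\le t<1$,*

$$\Lambda(t)=\log\left(1+\frac{\Delta}{1-t}\right)+O(\Delta).$$

**Proof:** Let $\Delta\le(1-b)/2$. The points $t$, $\kappa t$ and $\alpha t$ lie in $[-\frac{1+b}2,\frac32]$, within $2\Delta$ of each other. On this fixed interval, $\log\Gamma(2-x)$ and $\log c(x)$ are smooth, hence Lipschitz. So the last two factors of (3) are $e^{O(\Delta)}$.

The first factor equals $y-\Delta$, where $y=1+\frac{\Delta}{1-t}\ge1$. It therefore lies between $(1-\Delta)y$ and $y$. □

The rate of convergence follows by elementary inequalities.

**Lemma 5.** *For fixed $\epsilon>0$, as $\Delta\to0$,*

$$\frac{\epsilon^2}{G_R}=L-2\sqrt{\Delta L}+O(\Delta).$$

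*If $\epsilon<1$, then $G_{L,2}\le G_R$ for all sufficiently small $\Delta$.*

**Proof:** See Appendix D. □

Theorem 1 is now immediate. Part (a) is contained in Lemma 2. Under the hypothesis of (b), each tail in Lemma 3 is at most $\delta/2$. Part (c) is Lemma 5.

# 3 Conclusion

The sample complexity of the geometric mean estimator near $\alpha=1$ can be read off from the pole of $M$ at $t=1$. The position of the pole gives the leading exponent $\log(1+\epsilon)$. Its residue, of size about $\Delta$, gives the correction $2\sqrt{\Delta\log(1+\epsilon)}$. The rest of $M$ changes the exponent by only $O(\Delta)$. The harmonic mean, maximum likelihood and optimal power estimators of [6] play no part in this theorem, and we have not treated them.

# A Proof of Lemma 1

Write $X=X_1$ and $Y=Y_1$. For $0<t<1$ and $\mathrm{Re}\,z\ge0$,

$$t\int_0^\infty\left(1-e^{-zv}\right)\frac{dv}{v^{1+t}}=\Gamma(1-t)\,z^t. \tag{7}$$

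For $z>0$ this follows by integrating by parts. It extends to $\mathrm{Re}\,z>0$ by analyticity. It extends to $\mathrm{Re}\,z=0$ by dominated convergence, since $|1-e^{-zv}|\le\min\{2,|z|v\}$.

Let $0<t<1/2$, so that $0<\alpha t<1$. Apply (7) with exponent $\alpha t$ and $z=\mathrm i|X|$, and take real parts:

$$\Gamma(1-\alpha t)\cos\left(\frac{\alpha\pi t}2\right)|X|^{\alpha t}=\alpha t\int_0^\infty\big(1-\cos(uX)\big)\frac{du}{u^{1+\alpha t}}.$$

The integrand is non-negative, so we may take expectations inside the integral. Using (1), the substitution $v=u^\alpha$, and (7) once more, we get

$$\Gamma(1-\alpha t)\cos\left(\frac{\alpha\pi t}2\right)\mathrm E|X|^{\alpha t}=\mathrm{Re}\ t\int_0^\infty\left(1-\exp\big(-e^{\mathrm i\kappa\pi/2}v\big)\right)\frac{dv}{v^{1+t}}=\Gamma(1-t)\cos\left(\frac{\kappa\pi t}2\right).$$

Thus $\mathrm E\,e^{tY}=M(t)$ on $(0,1/2)$.

To extend the range, we use Landau's theorem [13, Chapter II, Theorem 5b]: *if the Laplace transform of a positive measure on $[0,\infty)$ has a finite abscissa of convergence, then that real point is a singularity of the transform.*

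Let $K\supseteq(0,1/2)$ be the interior of the interval on which $\mathrm E\,e^{tY}$ is finite. On the vertical strip over $K$, this expectation is analytic and hence equals $M$. Apply Landau's theorem to the part $Y\ge0$ at the right endpoint of $K$, and to the part $Y<0$ at the left endpoint. In each case the other part is analytic there, so every finite endpoint of $K$ is a pole of $M$. Since $J$ contains $(0,1/2)$ and no pole, $J\subseteq K$. □

# B Proof of Lemma 2

Substitute the Taylor expansions

$$\log\Gamma(1-x)=\gamma_ex+\frac{\pi^2}{12}x^2+O(x^3),\qquad \log\cos\frac{\pi x}2=-\frac{\pi^2}8x^2+O(x^4)$$

into (2). This gives

$$\Lambda(t)=\mu t+\left(\frac{\pi^2}{12}(1-\alpha^2)+\frac{\pi^2}{8}(\alpha^2-\kappa^2)\right)t^2+O(t^3)=\mu t+\frac V2t^2+O(t^3).$$

The number $\mu_k$ is the slope of the chord of the convex function $\Lambda$ over $[0,1/k]$. It therefore decreases to $\Lambda'(0)=\mu$.

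By (4) and independence, whenever $t/k\in J$,

$$\mathrm E\,(\hat F/F)^t=\exp\big(k\Lambda(t/k)-tk\Lambda(1/k)\big).$$

At $t=1$ the right side is exactly $1$. For fixed $t$, the expansion of $\Lambda$ gives the stated formula, and $t=2$ gives the variance. □

# C Proof of Lemma 3

Markov's inequality applied to $e^{\pm tk\bar Y}$ gives Chernoff's bounds [3]. For real $a$ and $t\ge0$, with $t\in J$ and $-t\in J$ respectively,

$$\mathbf{Pr}(\bar Y\ge a)\le e^{-k[ta-\Lambda(t)]},\qquad \mathbf{Pr}(\bar Y\le a)\le e^{-k[-ta-\Lambda(-t)]}.$$

Lemma 2 gives $\mu\le\mu_k\le\mu_{k_0}$. By (4), the event $\hat F\ge(1+\epsilon)F$ implies $\bar Y\ge\mu+L$, and the event $\hat F\le(1-\epsilon)F$ implies $\bar Y\le\mu_{k_0}-L'$. Optimizing over $t$ proves both bounds.

The brackets in (5) and (6) vanish at $t=0$, with slopes $L$ and $L'-(\mu_{k_0}-\mu)$. The first slope is positive, and the second is positive for all large $k_0$. The corresponding suprema are then positive. □

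# D Proof of Lemma 5

For $\alpha<2$, the supremum in (5) is over $0\le t<1$. Put $s=1-t$. Lemma 4 and $\mu=O(\Delta)$ give

$$\frac{\epsilon^2}{G_R}=L-\inf_{0<s\le1}h(s)+O(\Delta),\qquad h(s)=sL+\log\left(1+\frac\Delta s\right).$$

The inequalities $\frac x{1+x}\le\log(1+x)\le x$ yield

$$(s+\Delta)L+\frac{\Delta}{s+\Delta}-\Delta L\ \le\ h(s)\ \le\ sL+\frac\Delta s .$$

By the inequality of arithmetic and geometric means, the left side is at least $2\sqrt{\Delta L}-\Delta L$ for every $s$. The right side equals $2\sqrt{\Delta L}$ at $s=\sqrt{\Delta/L}$, which is admissible once $\Delta\le L$. Hence $\inf h=2\sqrt{\Delta L}+O(\Delta)$, proving the first claim.

Now let $\epsilon<1$. Then $L<L'$, so $b=L/L'$ lies in $(0,1)$. By Lemma 4, both $\Lambda(-b)$ and $\mu_2=2\Lambda(1/2)$ are $O(\Delta)$. Taking $t=b$ in (6) gives

$$\frac{\epsilon^2}{G_{L,2}}\ \ge\ bL'-b\mu_2-\Lambda(-b)\ =\ L+O(\Delta).$$

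For small $\Delta$, this exceeds $\epsilon^2/G_R=L-2\sqrt{\Delta L}+O(\Delta)$. □
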